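\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\wor}{\mathit{wor}}
\newcommand{\A}{{\cal A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{A $(4/5-o(1))$-Differential Approximation Algorithm\\ for the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for the traveling salesman problem (TSP) has differential ratio $\rho$ if, for arbitrary edge weights, its tour gains at least a $\rho$ fraction of the difference between the worst and the best tour. We give deterministic polynomial-time algorithms with differential ratio $\frac45-o(1)$ for symmetric TSP and $\frac23-o(1)$ for asymmetric TSP. The best ratios known before were $\frac34$ and $\frac12$. Both results follow from an equivalence: up to an additive $o(1)$, the differential ratios achievable for TSP are the standard ratios achievable for Max TSP, in undirected as well as in directed graphs. The proof puts prices on {\em half-edges} in order to build a nearly regular path-colored multigraph. It then shows that the edges which patch the color classes into tours are themselves close to a combination of tours.
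\end{abstract}

\section{Introduction}

An instance of the traveling salesman problem is a complete graph on $n$ vertices with rational edge weights $w$, and a solution is a tour, that is, a Hamiltonian cycle. We write TSP when the graph is undirected and ATSP when it is directed. Let $\opt$ and $\wor$ be the weights of the best and of the worst tour. An algorithm has {\em differential ratio} $\rho$ if its tour $T$ always satisfies $|w(T)-\wor|\ge\rho\,|\opt-\wor|$.

This measure has been proposed several times \cite{Zem,DP,HK}, because it is not affected by changes of the weights that leave the ranking of the tours intact. Adding a constant to all weights makes an instance metric, and negating the weights turns minimization into maximization. The standard approximability of these variants differs greatly, whereas under the differential ratio they are one problem \cite{MPT}. We therefore always maximize, allow weights of both signs, and look for a tour with
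\[
w(T)\ \ge\ \rho\cdot\opt+(1-\rho)\cdot\wor .
\]
The names Max TSP and Max ATSP are reserved for the problems with nonnegative weights and the standard guarantee $w(T)\ge\rho\cdot\opt$.

\medskip
{\bf Previous results.} In 2001 Hassin and Khuller \cite{HK} obtained differential ratios $\frac23$ for TSP and $\frac12$ for ATSP. The ratio $\frac23$ was also proved by Monnot \cite{Mon}. Escoffier and Monnot \cite{EM} raised it to $\frac34-\delta$ for any $\delta>0$, and Amano and Makino \cite{AM} reached $\frac34$. We know of no improvement of this bound, and of no improvement of the bound $\frac12$ for ATSP.

For nonnegative weights we have $\wor\ge0$, so every differential ratio is also a standard ratio for Max TSP or Max ATSP. The standard ratios have stayed well ahead. For Max TSP, Serdyukov \cite{Ser} had $\frac34$ already in 1984. Later improvements include the ratio $\frac79$ of Paluch, Mucha and M\k{a}dry \cite{PMM} and the ratio $\frac45$ of Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR}. For Max ATSP, the ratio $\frac23$ is due to Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS}. Paluch, Elbassioni and van Zuylen \cite{PEZ} gave a simpler algorithm with this ratio, in which they introduced half-edges, and a preprint of Paluch \cite{Pal} gives $\frac7{10}$. As far as we know, it has been open whether differential approximation is really harder than standard approximation of the maximization problem. We show that asymptotically it is not.

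\medskip
{\bf Related Work.} The 2-opt heuristic has differential ratio $\frac12$ for TSP, and a ratio above $\frac{649}{650}$ is NP-hard to achieve \cite{Mon,MPT}. Differential ratios are also known for vehicle routing \cite{BHM} and for the double TSP with multiple stacks \cite{AT}. Another invariant measure of a tour is the number of tours that it beats. That measure is connected with decompositions of dense regular digraphs into Hamiltonian cycles, see K\"uhn and Osthus \cite{KO}. We will need an approximate, fractional statement of this kind, and we prove it directly.

\medskip
{\bf Our approach and results.} Like \cite{DMPR}, we average over several collections of paths. There, the degree constraints are relaxed by allowing {\em half-edges}, a multigraph is assembled whose weight is a multiple of $\opt$, and this multigraph is {\em path-colored}, so that every color class consists of vertex-disjoint paths. The heaviest class is then patched into a tour. With nonnegative weights the patching edges can be ignored. In our setting they must supply the term $(1-\rho)\wor$, although we cannot compute $\wor$.

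The earlier differential algorithms \cite{HK,Mon,EM,AM} deal with this by building a few candidate tours whose patching edges together form a tour. This needs every vertex to be the end of a path equally often, and it needs a case analysis fitted to the paths at hand. The multigraphs of \cite{DMPR} are not regular, since a half-edge is in the end either dropped or extended to a whole edge. We replace this method by two general steps.

{\em Pricing half-edges.} We treat each end of a path as a half-edge whose other half has not been chosen yet, and we give it a weight of our choice, its {\em price}. For any prices, one call to an algorithm for Max TSP produces a heavy collection of paths and half-edges. We use each such collection as a color class and then lower the prices of the half-edges that have occurred too often. After $O(\log n)$ rounds, every half-edge occurs in about a $1-\rho$ fraction of the classes, while the average class weighs about $\rho\cdot\opt$. Using an approximation algorithm to produce a convex combination goes back to Carr and Vempala \cite{CV}, and the update rule is the multiplicative weights method \cite{AHK}.

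{\em Regrouping the patching edges.} We join the paths of each class in a random cyclic order. The expected patching edges of all classes form a nearly regular fractional graph, in which every edge has value $O(1/n)$. We show that such a graph weighs at least about $(1-\rho)\wor$. To this end we split the vertices into random layers and take perfect matchings between consecutive layers, a device known from the packing of Hamiltonian cycles \cite{FK,FKL}. All errors are bounded in terms of $\opt-\wor$, however large the individual weights are.

The gadgets and colorings of \cite{DMPR} enter only through the algorithm that we call, so any algorithm can take its place. Running times count arithmetic operations on numbers of polynomial length.

\begin{theorem}\label{main}
Let $\A$ be a deterministic polynomial-time $\rho$-approximation algorithm for Max TSP. Then TSP has a deterministic polynomial-time algorithm with differential ratio
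\[
\rho-O\big((\log n/n)^{1/4}\big).
\]
For every fixed $\delta>0$, differential ratio $\rho-\delta$ is achieved with $O(\log n)$ calls to $\A$ on $n$-vertex graphs and $O(n^3\log n)$ additional time. The same holds for Max ATSP and ATSP.
\end{theorem}

\begin{corollary}\label{ratios}
TSP has a deterministic algorithm with differential ratio $\frac45-o(1)$ and running time $O(n^4)$, and, for every fixed $\delta>0$, one with ratio $\frac45-\delta$ and running time $O(n^3\log n)$. ATSP has a deterministic polynomial-time algorithm with differential ratio $\frac23-o(1)$.
\end{corollary}

\begin{corollary}\label{threshold}
The supremum of the differential ratios achievable for TSP in deterministic polynomial time equals the supremum of the standard ratios so achievable for Max TSP. The same holds for ATSP and Max ATSP.
\end{corollary}

\section{Centering the weights}

We treat both problems in the complete directed graph $G=(V,E)$ without loops. In the {\bf\em symmetric case} we have $w(u,v)=w(v,u)$, and $\A$ may be called only on symmetric weights. In the {\bf\em asymmetric case} there is no restriction. We write $\Delta=\opt-\wor$ and $\|w\|=\sum_{e\in E}|w(e)|$. For $x:E\to\mathbb R$ we put $w(x)=\sum_e w(e)x(e)$.

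The algorithm has a parameter $\eps$. Until Section \ref{summary} we assume that $n\ge3$ and that
\begin{equation}\label{eps}
1/\eps \text{ is an integer},\qquad \eps\le 1/10,\qquad \eps^4n\ge6\ln n .
\end{equation}
In particular $4/n\le\eps^4$. We may take $\rho\in(0,1]$ to be rational, and it is allowed to depend on $n$. Let
\[
m=\lceil\eps n\rceil,\qquad \alpha=\rho\Big(1-\frac{m+1}{n}\Big),\qquad \theta=1-\alpha .
\]
Then $\alpha\ge\rho-2\eps$ and $\alpha,\theta\in[0,1]$.

We call $w$ {\bf\em centered} if, at every vertex, the outgoing edges have total weight $0$ and so do the incoming edges.

\begin{lemma}\label{center}
In $O(n^2)$ time we can find numbers $a_v,b_v$ such that $w'(u,v)=w(u,v)-a_u-b_v$ is centered. If $w$ is symmetric, then so is $w'$.
\end{lemma}

\begin{proof}
Let $r_v$ and $c_v$ be the total weights of the edges leaving and entering $v$, and let $\sigma=w(E)/(2n-2)$. Put
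\[
a_v=\frac{(n-1)r_v+c_v-n\sigma}{n(n-2)},\qquad b_v=\frac{(n-1)c_v+r_v-n\sigma}{n(n-2)} .
\]
Then $\sum_va_v=\sum_vb_v=\sigma$ and $(n-1)a_v-b_v=r_v-\sigma$. So the edges leaving $v$ have total $w'$-weight $r_v-(n-1)a_v-(\sigma-b_v)=0$. The computation for incoming edges is the same. If $w$ is symmetric, then $a_v=b_v$.
\end{proof}

Passing from $w$ to $w'$ changes the weight of every tour by the same amount. From now on we assume that $w$ is centered.

We measure errors with a quantity that we can compute. Let $\Lambda$ be the maximum of $\sum_{e\in C}|w(e)|$ over all cycle covers $C$ of $G$, with cycles of length two allowed. Finding $\Lambda$ is an assignment problem and takes $O(n^3)$ time.

\begin{fact}\label{basic}
Every subset $F$ of a tour has $|w(F)|\le\Lambda$. Moreover, $\|w\|\le(n-1)\Lambda$ and $-\Lambda\le\wor\le0\le\opt$.
\end{fact}

\begin{proof}
A tour is a cycle cover, which gives the first claim and $\wor\ge-\Lambda$. A uniformly random tour contains each edge with probability $1/(n-1)$. Hence its expected $|w|$-weight is $\|w\|/(n-1)$ and its expected $w$-weight is $0$.
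\end{proof}

If $\Lambda=0$, then every tour is optimal, so we assume $\Lambda>0$. The reason for centering is the following bound.

\begin{lemma}\label{scale}
$\Lambda\le100\Delta$.
\end{lemma}

The proof is given in Section \ref{proofscale}.

\section{Relaxed tours and prices of half-edges}

Every vertex $v$ has an {\bf\em outgoing half-edge} $v^+$ and an {\bf\em incoming half-edge} $v^-$. We think of an edge $(u,v)$ as the result of joining $u^+$ with $v^-$. Let $H$ be the set of all $2n$ half-edges.

\begin{definition}
A {\bf\em relaxed tour} is a set $P\subseteq E$ that forms vertex-disjoint directed paths covering $V$, where a single vertex counts as a path. The half-edges of $P$ are $v^+$ for the last vertex $v$ of each path and $v^-$ for the first vertex $v$ of each path. Their indicator vector is denoted by $h_P\in\{0,1\}^H$.
\end{definition}

Thus, counting half-edges, every vertex has indegree and outdegree exactly one in a relaxed tour.

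{\bf\em Prices} are a vector $\pi\in\Q^H$, whose entries may have either sign. They are {\bf\em admissible} if we are in the asymmetric case, or if $\pi(v^+)=\pi(v^-)$ for all $v$. We write $\mathbf 1$ for the all-ones vector indexed by $H$.

\begin{lemma}\label{priced}
For any admissible prices $\pi$, one call to $\A$ and $O(n^2)$ additional time suffice to find a relaxed tour $P$ with at least $m+1$ paths such that
\[
w(P)+\pi\cdot(h_P-\theta\mathbf 1)\ \ge\ \alpha\cdot\opt .
\]
\end{lemma}

\begin{proof}
Let $w_\pi(u,v)=w(u,v)-\pi(u^+)-\pi(v^-)$ and $c(e)=\max\{w_\pi(e),0\}$. The weights $c$ are nonnegative, and in the symmetric case they are symmetric. Run $\A$ on $c$, and orient its tour $T$ arbitrarily if it is undirected. Delete from $T$ the $m+1$ edges of smallest $c$-weight, and then all remaining edges with $w_\pi(e)<0$. The result $P$ is a relaxed tour with at least $m+1$ paths.

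Let $T^*$ be a tour with $w(T^*)=\opt$. Then
\[
w_\pi(P)=c(P)\ge\Big(1-\frac{m+1}n\Big)c(T)\ge\alpha\, c(T^*)\ge\alpha\, w_\pi(T^*)=\alpha(\opt-\pi\cdot\mathbf 1).
\]
Each element of $H$ is either a half-edge of $P$ or a half of exactly one edge of $P$, and not both. Therefore $w_\pi(P)=w(P)-\pi\cdot(\mathbf 1-h_P)$. Substituting this and using $\theta=1-\alpha$ gives the claim.
\end{proof}

The {\bf\em partner} $P'$ of a relaxed tour $P$ is obtained by reversing all its paths in the symmetric case, and it is $P$ itself in the asymmetric case. In both cases $w(P')=w(P)$, and $\pi\cdot h_{P'}=\pi\cdot h_P$ for all admissible $\pi$.

\section{A path-colored multigraph with balanced half-edges}

We now build a multigraph $G_1$ together with a path-coloring of it. The construction has $K=\eps^{-4}\lceil\log_24n\rceil$ rounds, and each round adds two color classes. For every half-edge $i\in H$ and every sign $s\in\{1,-1\}$ we keep a positive number $X(i,s)$.

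\medskip
\noindent{\bf Algorithm Build $G_1$.} Set $X_1(i,s)=1$ for all $i,s$. For $t=1,\ldots,K$:
\begin{enumerate}
\item Let $\Phi_t=\sum_{i,s}X_t(i,s)$ and
$\displaystyle\pi_t(i)=\frac{\Lambda}{\eps}\cdot\frac{X_t(i,-1)-X_t(i,1)}{\Phi_t}$.
\item Apply Lemma \ref{priced} to $\pi_t$. Add the resulting relaxed tour $P_t$ and its partner $P'_t$ to $G_1$ as two new color classes.
\item Let $g_t=\frac12(h_{P_t}+h_{P'_t})-\theta\mathbf 1$ and $X_{t+1}(i,s)=X_t(i,s)\,(1+\eps^2s\,g_t(i))$.
\end{enumerate}

In the symmetric case, reversal exchanges $v^+$ with $v^-$, so $g_t(v^+)=g_t(v^-)$. By induction all prices $\pi_t$ are admissible. Each $X_t(i,s)$ is a product of at most $K$ rationals of small length, so all numbers have polynomial length.

\begin{lemma}\label{balanced}
The $2K$ color classes of $G_1$ are relaxed tours with at least $m+1$ paths each, and
\begin{itemize}
\item[(i)] their average weight is at least $\alpha\cdot\opt-2\eps\Lambda$;
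\item[(ii)] for every $i\in H$, the fraction of the classes that have the half-edge $i$ differs from $\theta$ by at most $2\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\frac1K\sum_tw(P_t)$ be the average weight, and let $\bar g=\frac1K\sum_tg_t$. Statement (ii) says that $\|\bar g\|_\infty\le2\eps$. By Lemma \ref{priced} and the properties of partners, $w(P_t)+\pi_t\cdot g_t\ge\alpha\cdot\opt$ in every round. Hence
\begin{equation}\label{avg}
W\ \ge\ \alpha\cdot\opt-\frac1K\sum_t\pi_t\cdot g_t .
\end{equation}

Let $\Phi_{K+1}=\sum_{i,s}X_{K+1}(i,s)$. The update rule gives
\[
\Phi_{t+1}=\Phi_t+\eps^2\sum_ig_t(i)\big(X_t(i,1)-X_t(i,-1)\big)=\Phi_t\Big(1-\frac{\eps^3}{\Lambda}\,\pi_t\cdot g_t\Big).
\]
Since $\Phi_1=4n$, we get $\ln\Phi_{K+1}\le\ln4n-\frac{\eps^3}\Lambda\sum_t\pi_t\cdot g_t$.

For a lower bound, choose $i$ and $s$ with $s\,\bar g(i)=\|\bar g\|_\infty$. We have $|g_t(i)|\le1$, and $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. So
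\[
\ln\Phi_{K+1}\ \ge\ \ln X_{K+1}(i,s)\ \ge\ \eps^2K\|\bar g\|_\infty-\eps^4K .
\]
We compare the two bounds, use $\ln4n\le\eps^4K$, and multiply by $\Lambda/(\eps^3K)$. This yields
\[
-\frac1K\sum_t\pi_t\cdot g_t\ \ge\ \frac\Lambda\eps\|\bar g\|_\infty-2\eps\Lambda .
\]
Together with (\ref{avg}) we obtain $W\ge\alpha\cdot\opt+\frac\Lambda\eps\|\bar g\|_\infty-2\eps\Lambda$, which proves (i). By Fact \ref{basic}, $W\le\Lambda$ and $\opt\ge0$. The same inequality therefore gives $\|\bar g\|_\infty\le\eps(1+2\eps)\le2\eps$.
\end{proof}

\section{Patching the color classes}

It remains to join the half-edges of each class into whole edges. For $x:E\to\mathbb R$ define $\deg_x\in\mathbb R^H$ by
\[
\deg_x(v^+)=\sum_{u\ne v}x(v,u),\qquad \deg_x(v^-)=\sum_{u\neq v}x(u,v).
\]
Let $P$ be a relaxed tour with $D\ge2$ paths. A {\bf\em patching edge} of $P$ leads from the last vertex of one path to the first vertex of a different path. The {\bf\em patch vector} $z_P$ has value $1/(D-1)$ on each of the $D(D-1)$ patching edges and value $0$ elsewhere. Each half-edge of $P$ is a half of exactly $D-1$ patching edges, so
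\begin{equation}\label{deg}
\deg_{z_P}=h_P .
\end{equation}

\begin{lemma}\label{patch}
The average weight of the tours containing $P$ is $w(P)+w(z_P)$. A tour of at least this weight can be found in $O(n^3)$ time.
\end{lemma}

\begin{proof}
The tours containing $P$ correspond to the $(D-1)!$ cyclic orders of its paths, and each patching edge lies in $(D-2)!$ of them. This proves the first claim.

For the second we use conditional expectations. Let $\varphi(P)=w(P)+w(z_P)$. If $D=2$, only one tour contains $P$. Suppose that $D\ge3$. Every tour containing $P$ has exactly $D$ patching edges, and every patching edge lies in equally many of these tours. So $\varphi(P)$ is the average of $\varphi(P\cup\{e\})$ over the patching edges $e$. We add an edge that maximizes this value and repeat. Given the row and column sums of the matrix of weights of patching edges, each value $\varphi(P\cup\{e\})$ takes constant time to compute. One step thus takes $O(n^2)$ time.
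\end{proof}

A single patch vector may weigh much less than $\theta\cdot\wor$, because the paths of a class may end in an unfavorable part of the graph. The next lemma shows that this cannot happen on average over the classes of $G_1$.

\begin{lemma}\label{worst}
Let $y:E\to[0,1/m]$ satisfy $|\deg_y(i)-\theta|\le2\eps$ for all $i\in H$. Then
\[
w(y)\ \ge\ \theta\cdot\wor-90\eps\Lambda .
\]
\end{lemma}

The proof is given in Section \ref{proofworst}. The degree condition alone would not suffice: $y$ could then be a multiple of a cycle cover with short cycles, and such a cover can be much lighter than every tour. This is why each class is required to have many paths.

\section{Summary}\label{summary}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\medskip
{\bf\em Algorithm DifferentialTSP}
\begin{enumerate}
\item Center the weights as in Lemma \ref{center} and compute $\Lambda$. If $\Lambda=0$, return any tour.
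\item Run Algorithm Build $G_1$. It produces $2K$ color classes, each a relaxed tour.
\item Patch every color class $P$ into a tour of weight at least $w(P)+w(z_P)$, as in Lemma \ref{patch}.
\item Return the heaviest of these $2K$ tours.
\end{enumerate}
\smallskip
\end{minipage}}

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Assume (\ref{eps}), and let $y$ be the average of the patch vectors of the $2K$ color classes. Every class has at least $m+1$ paths, so $0\le y\le1/m$. By (\ref{deg}) and Lemma \ref{balanced}(ii), all degrees of $y$ are within $2\eps$ of $\theta$, and hence Lemma \ref{worst} applies. The returned tour $T$ weighs at least as much as the average of the $2K$ tours. Using Lemma \ref{balanced}(i) and then Lemma \ref{scale}, we get
\begin{align*}
w(T)&\ \ge\ (\alpha\cdot\opt-2\eps\Lambda)+(\theta\cdot\wor-90\eps\Lambda)\\
&\ =\ \wor+\alpha\Delta-92\eps\Lambda\ \ge\ \wor+(\rho-10^4\eps)\Delta .
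\end{align*}
The algorithm makes $K=O(\eps^{-4}\log n)$ calls to $\A$ and takes $O(Kn^3)$ additional time.

For a fixed $\delta>0$ we choose a fixed $\eps\le\min\{\frac1{10},10^{-4}\delta\}$ with $1/\eps$ an integer. For the first claim of the theorem we choose $1/\eps=\lfloor(n/(6\lceil\log_2n\rceil))^{1/4}\rfloor$, and then $K=O(n)$. With either choice, (\ref{eps}) fails only for graphs of bounded size, and these we solve exactly. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollaries \ref{ratios} and \ref{threshold}.} By \cite{DMPR}, Max TSP has a deterministic $\frac45$-approximation algorithm, which runs in $O(n^3)$ time when $n$ is even. When $n$ is odd, we add a vertex with edges of weight $0$, run this algorithm, and shortcut the new vertex. Inserting the new vertex into the lightest edge of an optimal tour shows that this achieves ratio $\frac45(1-\frac1n)$, again in $O(n^3)$ time. By \cite{KLSS,PEZ}, Max ATSP has a deterministic polynomial-time $\frac23$-approximation algorithm. Corollary \ref{ratios} now follows from the proof of Theorem \ref{main}.

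In Corollary \ref{threshold}, one inequality is Theorem \ref{main}. The other holds because $\wor\ge0$ when the weights are nonnegative. \hfill$\Box$

\medskip
Every further improvement for Max TSP or Max ATSP carries over in the same way. For example, the algorithm of the preprint \cite{Pal} gives differential ratio $\frac7{10}-o(1)$ for ATSP. We have not tried to optimize the constants, and we do not know whether the $o(1)$ loss can be removed altogether.

\section{The proof of Lemma \ref{worst}}\label{proofworst}

We use two classical results. The first is the Birkhoff--von Neumann theorem: a doubly stochastic matrix is a convex combination of permutation matrices. The second is Bernstein's inequality, which holds for sampling without replacement by Theorem 4 of Hoeffding \cite{Hoe}. If $S$ is the sum of a uniformly random sample of fixed size from a list of numbers in $[0,c]$, then for every $t>0$
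\begin{equation}\label{bern}
\Pr\big[\,|S-\Ex S|\ge t\,\big]\ \le\ 2\exp\Big(-\frac{t^2}{2c\,(\Ex S+t/3)}\Big).
\end{equation}

\medskip
{\em Step 1: random layers.} Write $n=km+r$ with $0\le r<m$. By (\ref{eps}) we have $k\ge2$ and $m\ge2$. Partition $V$ uniformly at random into {\bf\em layers} $L_1,\ldots,L_k$ of size $m$ and a set $L_0$ of size $r$. Let $E_1$ be the set of edges that lead from $L_j$ to $L_{j+1}$ for some $1\le j<k$. Let $E_2$ be the set of edges that lead from $L_k\cup L_0$ to $L_1\cup L_0$. For every edge $e$,
\begin{equation}\label{prob}
\Pr[e\in E_1]=\frac{(k-1)m^2}{n(n-1)},\qquad \Pr[e\in E_2]\le\frac{(m+r)^2}{n(n-1)} .
\end{equation}

Put $y'=\frac{n-1}m\,y$. Its values are at most $c=1/(\eps^2n)$. For $1\le j<k$, $u\in L_j$ and $v\in L_{j+1}$, define
\[
S^+(u)=\sum_{x\in L_{j+1}}y'(u,x),\qquad S^-(v)=\sum_{x\in L_j}y'(x,v).
\]
Call the partition {\bf\em good} if all these sums lie in $[\theta-3\eps,\theta+3\eps]$.

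Conditioned on $u\in L_j$, the layer $L_{j+1}$ is a uniformly random $m$-element subset of $V\setminus\{u\}$. So $S^+(u)$ has conditional expectation $\deg_y(u^+)$, which is within $2\eps$ of $\theta$ and hence at most $1.2$. By (\ref{bern}) and (\ref{eps}), the probability that $S^+(u)$ deviates from this expectation by $\eps$ or more is at most
\[
2\exp\big(-\eps^2/(3c)\big)=2\exp(-\eps^4n/3)\le2/n^2 .
\]
The same holds for $S^-(v)$. A union bound over the vertices shows that the partition fails to be good with probability at most $4/n\le\eps^4$.

\medskip
{\em Step 2: a relaxed tour from a good partition.} Fix a good partition and an index $1\le j<k$, and let $\tau=\theta+4\eps$. For $u\in L_j$ and $v\in L_{j+1}$, the deficits $d^+(u)=\tau-S^+(u)$ and $d^-(v)=\tau-S^-(v)$ lie in $[\eps,7\eps]$. The deficits $d^+$ on $L_j$ and the deficits $d^-$ on $L_{j+1}$ have the same sum $d$, namely $m\tau$ minus the total value of $y'$ on $L_j\times L_{j+1}$. Moreover $d\ge\eps m$. Define
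\[
f(u,v)=\frac{d^+(u)\,d^-(v)}{d},\qquad\text{so that}\qquad 0\le f(u,v)\le\frac{49\eps}m .
\]
The matrix $(y'+f)/\tau$ on $L_j\times L_{j+1}$ is doubly stochastic. Therefore there is a perfect matching $N_j$, directed from $L_j$ to $L_{j+1}$, with
\[
\tau\,w(N_j)\ \le\sum_{e\in L_j\times L_{j+1}}\Big(y'(e)w(e)+\frac{49\eps}m|w(e)|\Big).
\]

The union $P=N_1\cup\dots\cup N_{k-1}$ is a relaxed tour. It has $m$ paths from $L_1$ to $L_k$ and $r$ single vertices, so all its patching edges lie in $E_2$. By Lemma \ref{patch}, $w(P)+w(z_P)$ is an average of weights of tours, and hence it is at least $\wor$. Consequently every good partition satisfies
\begin{equation}\label{good}
\tau\cdot\wor\ \le\ Y_1+Y_2+Y_3,
\end{equation}
where
\[
Y_1=\sum_{e\in E_1}y'(e)w(e),\qquad Y_2=\frac{49\eps}m\sum_{e\in E_1}|w(e)|,\qquad Y_3=\frac{\tau}{m+r-1}\sum_{e\in E_2}|w(e)| .
\]

\medskip
{\em Step 3: averaging.} The quantities $Y_1,Y_2,Y_3$ are defined for every partition. By Fact \ref{basic} we always have $\tau\cdot\wor\le0$ and $Y_1\ge-c\|w\|\ge-\Lambda/\eps^2$, and clearly $Y_2,Y_3\ge0$. So a partition that is not good violates (\ref{good}) by at most $\Lambda/\eps^2$. Such partitions have probability at most $\eps^4$, and therefore
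\begin{equation}\label{expect}
\tau\cdot\wor\ \le\ \Ex Y_1+\Ex Y_2+\Ex Y_3+\eps^2\Lambda .
\end{equation}

Let $\beta=(k-1)m/n$. Since $(k-1)m>n-2m$ and $2m\le2\eps n+2\le3\eps n$, we have $1-3\eps\le\beta\le1$. From (\ref{prob}) and $\|w\|\le(n-1)\Lambda$ we get
\[
\Ex Y_1=\beta\,w(y),\qquad \Ex Y_2\le49\eps\Lambda,\qquad \Ex Y_3\le\tau\cdot\frac{(m+r)^2}{m+r-1}\cdot\frac\Lambda n\le5\eps\Lambda .
\]
The last bound uses $\tau\le1.4$ and $\frac{(m+r)^2}{m+r-1}\le m+r+2\le2m+1\le3\eps n$.

Thus (\ref{expect}) gives $\beta\,w(y)\ge\tau\cdot\wor-55\eps\Lambda$. We have $0\le\tau-\beta\theta=4\eps+(1-\beta)\theta\le7\eps$ and $\wor\ge-\Lambda$, so
\[
\beta\,\big(w(y)-\theta\cdot\wor\big)\ \ge\ (\tau-\beta\theta)\,\wor-55\eps\Lambda\ \ge\ -62\eps\Lambda .
\]
As $\beta\ge0.7$, the lemma follows. \hfill$\Box$

\section{The proof of Lemma \ref{scale}}\label{proofscale}

We first bound $\|w\|$ and then deduce the bound on $\Lambda$. Recall that $w$ is centered and that $n\ge11$ by (\ref{eps}).

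\begin{lemma}\label{norm}
$\|w\|\le5n\Delta$.
\end{lemma}

\begin{proof}
Take a uniformly random ordering of $V$, regard it as a tour, and mark $\lfloor n/4\rfloor$ disjoint blocks of four consecutive vertices. Exchanging the two middle vertices of a block $(p,u,v,q)$ decreases the weight of the tour by
\[
\gamma=w(p,u)+w(u,v)+w(v,q)-w(p,v)-w(v,u)-w(u,q).
\]
Exchanges in different blocks involve different edges and can be made independently. The heaviest and the lightest of the tours obtained in this way differ by the sum of $|\gamma|$ over the blocks. This sum is at most $\Delta$, and hence $\Delta\ge\lfloor n/4\rfloor\,\Ex|\gamma|$.

Now condition on $p$ and $u$. Each of $v$ and $q$ is then uniform on $V\setminus\{p,u\}$, so the terms $w(u,v)$ and $w(u,q)$ cancel in expectation. Since $w$ is centered, both $w(p,v)$ and $w(v,u)$ have expectation $-w(p,u)/(n-2)$. For the same reason, the edges that avoid $p$ and $u$ have total weight $w(p,u)+w(u,p)$. With $\kappa=1/((n-2)(n-3))$ we obtain
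\[
\Ex[\gamma\mid p,u]=\Big(1+\frac2{n-2}+\kappa\Big)w(p,u)+\kappa\,w(u,p).
\]
The absolute value of this expression is at least $(1+\kappa)|w(p,u)|-\kappa|w(u,p)|$. Averaging over all pairs $(p,u)$ gives $\Ex|\gamma|\ge\|w\|/(n(n-1))$. It remains to note that $\lfloor n/4\rfloor\ge(n-1)/5$ for $n\ge11$.
\end{proof}

Let $N$ be any set of vertex-disjoint edges. It is a relaxed tour with at least $n/2$ paths, so the values of $z_N$ are at most $2/(n-2)\le3/n$. By Lemma \ref{norm}, $|w(z_N)|\le15\Delta$. By Lemma \ref{patch}, the number $w(N)+w(z_N)$ lies in $[\wor,\opt]$, and by Fact \ref{basic} this interval is contained in $[-\Delta,\Delta]$. Hence $|w(N)|\le16\Delta$.

A cycle cover can be partitioned into three sets of vertex-disjoint edges. Split each of them further into the edges of negative and of nonnegative weight. In each of the six resulting sets $N$ we have $\sum_{e\in N}|w(e)|=|w(N)|\le16\Delta$. Therefore $\Lambda\le96\Delta$, which proves Lemma \ref{scale}. \hfill$\Box$

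\end{document}
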